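\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}\newcommand{\Z}{\mathbb Z}\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}\newcommand{\cE}{\mathcal E}\newcommand{\cN}{\mathcal N}
\newcommand{\cW}{\mathcal W}\newcommand{\cC}{\mathcal C}\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}\newcommand{\cO}{\mathcal O}
\newcommand{\G}{\Gamma}\newcommand{\La}{\Lambda}\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}\newcommand{\p}{\partial}\newcommand{\cKPP}{c_{\rm KPP}}

\title{\textbf{The effect on Fisher-KPP propagation of a random network of roads: a percolation transition}}
\author{Claude}
\date{Autonomous unpublished manuscript}

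\begin{document}
\maketitle

\begin{abstract}
We study a Fisher-KPP equation in the plane, coupled with a diffusion equation with diffusivity $D$ on an infinite network of roads contained in a square grid. For every stationary ergodic network we prove that solutions spread with a deterministic shape, and never faster than between two parallel roads placed at the optimal distance. When each road is present independently with probability $p$, the effect of a large $D$ undergoes a phase transition. The speed stays bounded if $p<1/2$, it lies between two powers of $D$ with exponents in $(0,1/2)$ if $p=1/2$, and it is equivalent to $K\sqrt D$ if $p>1/2$, with $K$ given by a variational formula. We also show that a dense regular grid slows the invasion down to zero, and that this effect disappears when an arbitrarily small fraction of its roads is removed at random.
\end{abstract}

\noindent\textbf{Keywords:} KPP equations, field-road models, asymptotic speed of spreading, percolation, stochastic homogenization.

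\smallskip
\noindent\textbf{2020 MSC:} 35K57, 35B40, 35B27, 60K35, 35R02.

\section{Introduction}

The field-road model was introduced in \cite{BRR1} to explain why species and diseases advance faster along transport networks. A population reproduces and diffuses in a \emph{field}. Its individuals can also step on a \emph{road}, where they do not reproduce but move with another diffusivity $D$. Spreading has since been analysed for one straight road \cite{BRR1,BRR2,GMZ}, for two roads bounding a cone \cite{Du,HL}, and for strips and cylinders \cite{T,RTV,BGT}. The networks that motivate the model look quite different: they have infinitely many junctions and dead ends, and they are irregular. The aim of this paper is to determine how the speed of invasion depends on the geometry of such a network.

Our starting point is the work of Rossi, Tellini and Valdinoci \cite{RTV}. For a strip between two roads, and more generally for a round cylinder, they found that the speed grows like $\sqrt D$, and that it tends to zero when the roads get close to each other. They also found that, when $D$ is large enough, there is an optimal distance between the roads. Three questions follow. Can a more elaborate network beat the optimal strip? Which networks produce an enhancement of order $\sqrt D$? Is a very dense network always harmful?

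We answer them for networks drawn on a square grid. The first answer is negative: the maximal speed of \cite{RTV} is an upper bound for all networks.

The second answer is our main result. Suppose that each edge of the grid is a road with probability $p$, independently of the others. Below the percolation threshold $p=1/2$, the roads cannot push the speed beyond a finite value, however fast they are. Up to a logarithm, this value is the correlation length of the network. Above the threshold, the speed is of order $\sqrt D$, the invaded region is asymptotically a disk, and we identify its radius. At the threshold the speed is unbounded, but it grows more slowly than $\sqrt D$ by a power of $D$.

The third answer depends on disorder. On a complete grid with small mesh, individuals spend nearly all their time on the roads, and the speed is small, as in a thin strip. If some roads are missing at random, there are rare large clearings where the population grows at its full rate. We will see that they suffice to keep the speed above a positive constant, whatever the mesh.

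\medskip
We now describe the setting precisely. Let $h>0$. A \emph{network} is a union $\G$ of edges of the grid with vertices $h\Z^2$. The edges in $\G$ are called \emph{roads}, or \emph{open} edges, and the others are \emph{closed}. The connected components of $\G$ are the \emph{clusters}, and $\cC$ is the union of the unbounded ones. We consider the system
\begin{equation}\label{P}
\left\{\begin{array}{ll}
v_t-d\Delta v=f(v)+(\mu u-\nu v)\,\delta_\G & \text{in }\R^2,\ t>0,\\
u_t-Du_{ss}=\nu v-\mu u & \text{on }\G,\ t>0,
\end{array}\right.
\end{equation}
where $s$ is the arclength and $\delta_\G$ is the length measure on $\G$. At each vertex of $\G$, the function $u$ is continuous and its outgoing derivatives add up to zero. The constants $d,D,\mu,\nu$ are positive, and $f\in C^1([0,1])$ satisfies
\[
f(0)=f(1)=0,\qquad 0<f(y)\le ry\ \text{ for }y\in(0,1),\qquad r:=f'(0).
\]
We set $\beta:=\nu/\mu$ and $\cKPP:=2\sqrt{dr}$. If $\G$ consists of all horizontal lines, solutions which are symmetric about these lines solve the strip problem of \cite{RTV}, with $u$ and $\nu$ divided by two. An initial datum $(u_0,v_0)\not\equiv(0,0)$ is \emph{admissible} if it is continuous, has compact support, and satisfies $0\le u_0<\beta$ and $0\le v_0<1$.

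The network is random, and its law is stationary and ergodic under the translations of $h\Z^2$. One example is a periodic network, translated uniformly at random. Another is the \emph{Bernoulli network} with parameter $p$ described above.

\begin{theorem}\label{Th1}
There is a deterministic compact convex set $\cW$, containing $0$ in its interior, such that, almost surely, for every admissible datum and every $\e\in(0,1)$,
\[
\lim_{t\to\infty}\ \sup_{x\notin(1+\e)t\cW}|(u,v)(t,x)|=0,\qquad
\lim_{t\to\infty}\ \sup_{x\in(1-\e)t\cW}|(u,v)(t,x)-(\beta,1)|=0 .
\]
Moreover, the speed $c^*(e):=\max\{c: ce\in\cW\}$ in any direction $e\in S^1$ satisfies
\begin{equation}\label{cM}
c^*(e)\le c_M:=\begin{cases}\cKPP&\text{if }D\le2d,\\[1mm]
\dfrac{D}{\sqrt{4d(D-d)}}\,\cKPP&\text{if }D>2d.\end{cases}
\end{equation}
\end{theorem}

Here and below, statements about $u$ refer to points of $\G$. For $D>2d$, the number $c_M$ is the speed of the optimal strip, see \cite[Theorem 1.2]{RTV}.

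To describe the dependence on $D$ we take $h=1$, which is a matter of scaling, and introduce two averaged quantities. Let $Q_x:=x+[-\frac12,\frac12)^2$ for $x\in\Z^2$; these are the \emph{cells}. A function $g$ of $\G$ and $x$ is \emph{stationary} if $g(\G+y,x+y)=g(\G,x)$ for all $y\in\Z^2$. Given bounded stationary conductances $b\ge0$ on the edges, the effective conductivity is the symmetric matrix $\Si_b$ such that
\begin{equation}\label{Sigma}
q\cdot\Si_b\,q=\inf_\chi\ \E\sum_{i=1}^2 b_{[0,e_i]}\big(q_i+\chi(e_i)-\chi(0)\big)^2,\qquad q\in\R^2,
\end{equation}
where $\chi$ ranges over the bounded stationary functions on $\Z^2$. We write $\Si$ when $b$ is the indicator function of $\cC$.

Next, for $\La\in\R$, $A\subset\R^2$ and a pair $g=(g_\G,g_F)$ of functions on $\G$ and on $\R^2$, let
\[
\cN^\La_A(g):=\int_A\big(d|\nabla g_F|^2+(\La-r)g_F^2\big)+\int_{\G\cap A}\big(\nu(g_\G-g_F)^2+\beta\La g_\G^2\big).
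\]
Let $\cG$ be the set of bounded stationary pairs such that $\E\int_{Q_0}|\nabla g_F|^2<\infty$, $g_\G$ is constant on each cluster, and $g_\G=1$ on $\cC$. We define
\begin{equation}\label{m}
m(\La):=\inf_{g\in\cG}\E\,\cN^\La_{Q_0}(g),\qquad
\gamma^2:=\beta\,\inf\Big\{\frac{\La^2}{m(\La)}:\ m(\La)>0\Big\}.
\end{equation}
None of $\Si$, $m$, $\gamma$ depends on $D$. Closed disks are denoted by $\B_\rho(x)$, or $\B_\rho$ if $x=0$.

\begin{theorem}\label{Th2}
Let $h=1$ and assume that $\cC\ne\emptyset$ almost surely. Then $0<\gamma<\infty$ and
\begin{equation}\label{incl}
\cW\supset\sqrt D\,\cW_\infty\quad\text{for every }D>0,\qquad\text{where }\ \cW_\infty:=\gamma\,\Si^{1/2}\B_1 .
\end{equation}
If $\G$ is periodic and connected, or if it is a Bernoulli network with $1/2<p<1$, then $\cW/\sqrt D\to\cW_\infty$ in the Hausdorff distance as $D\to\infty$.
\end{theorem}

For Bernoulli networks, symmetry gives $\Si=\sigma I$, and it is known that $\sigma=\sigma(p)>0$ for $p>1/2$. For $p<1/2$, let $L(p)$ be the correlation length, normalized as in Appendix \ref{app}. It is finite and tends to $\infty$ as $p\uparrow1/2$.

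\begin{theorem}\label{Th3}
Let $\G$ be the Bernoulli network with $h=1$. There are an absolute constant $\vartheta>0$ and a constant $C=C(d,\mu,\nu,f)$ such that, for all $e\in S^1$:
\begin{enumerate}[(i)]
\item if $p<1/2$, then $c^*(e)\le CL(p)$ for every $D>0$ and, provided $L(p)>1$,
\[
\liminf_{D\to\infty}c^*(e)\ge\frac{L(p)}{C\log L(p)};
\]
\item if $p=1/2$, then $C^{-1}D^{1/4}\le c^*(e)\le CD^{1/2-\vartheta}$ for every $D\ge1$;
\item if $1/2<p<1$, then $c^*(e)\ge K\sqrt D$ for every $D>0$, and
\begin{equation}\label{K}
\lim_{D\to\infty}\frac{c^*(e)}{\sqrt D}=K:=\inf_{\La\ge r}\La\sqrt{\frac{\beta\sigma}{m(\La)}}\in(0,\infty).
\end{equation}
\end{enumerate}
\end{theorem}

The last result concerns the mesh. We let $\theta=\theta(p)$ be twice the probability that a given edge lies in $\cC$.

\begin{theorem}\label{Th4}
Let $\G$ be the Bernoulli network with mesh $h$, and let $e\in S^1$.
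\begin{enumerate}[(i)]
\item If $p=1$, there are $C,h_0>0$, independent of $D$, such that $c^*(e)\le C\sqrt{h\max\{D,d\}}$ for $h\le h_0$.
\item If $1/2<p<1$, then
\[
c^*(e)\ge\sqrt{\frac{\sigma rD}{2p}}\quad\text{for all $D>0$ and $h\le2p\beta$},\qquad
\lim_{D\to\infty}\frac{c^*(e)}{\sqrt D}\le\sqrt{\frac{\sigma r}{\theta}}\quad\text{for all }h>0.
\]
\end{enumerate}
\end{theorem}

Since $\theta/(2p)\to1$ as $p\to1$, in a weakly disordered grid with fast roads \emph{every} small mesh is almost optimal. We do not determine the exact exponent in Theorem \ref{Th3}(ii), nor whether the logarithm in Theorem \ref{Th3}(i) is necessary.

Field-road systems on networks have been set up in \cite{BDLZ}, but we are not aware of earlier results on spreading in infinite networks with junctions. For the scalar KPP equation, deterministic speeds in random media go back to \cite{GF}; see also \cite{LS}, and \cite{Z} for the approach by subadditive arrival times that we follow. Several other ideas are borrowed. Upper bounds use the exponential weights of Davies \cite{Da}, with a coarse-graining in the spirit of the work \cite{KMZ} on small random potentials. Lower bounds use the logarithmic scaling of \cite{ES}, and they have the same structure as the variational formula of \cite{Ru} for Lyapunov exponents. The exponent $1/4$ comes from Dykhne's duality \cite{Dy}, the exponent $\vartheta$ from the tortuosity of critical paths \cite{AB}, and the relation between passage times and $L(p)$ from \cite{CCD}.

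Section \ref{s2} collects the basic estimates. Section \ref{s3} shows that invasion occurs, uniformly with respect to the network. In Section \ref{s4} we construct $\cW$ and bound it from inside. Sections \ref{s5} and \ref{s6} deal with large $D$ and small $h$ respectively. The facts from percolation theory that we use are stated in Appendix \ref{app}.

\section{Preliminary results and comparison principles}\label{s2}

The change of variables $x=hx'$, $u=hu'$ turns \eqref{P} into the same system with mesh $1$ and with
\begin{equation}\label{scal}
(d,D,\nu,\beta)\quad\text{replaced by}\quad(d/h^2,\ D/h^2,\ \nu/h,\ \beta/h).
\end{equation}
We therefore take $h=1$ until Section \ref{s6}. From now on we also write $u$ for $u/\beta$, so that
\begin{equation}\label{P2}
v_t-d\Delta v=f(v)+\nu(u-v)\delta_\G,\qquad u_t-Du_{ss}=\mu(v-u).
\end{equation}
We regard $w=(u,v)$ as a function on the disjoint union $X$ of $\G$ and $\R^2$. We set $\int_Xw:=\beta\int_\G u+\int_{\R^2}v$ and denote by $\|\cdot\|$ the corresponding $L^2$ norm. A function on $\R^2$ is identified with the pair formed by its restriction to $\G$ and itself. System \eqref{P2} is associated with the quadratic form
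\[
\cE(w):=\beta D\int_\G u_s^2+d\int_{\R^2}|\nabla v|^2+\nu\int_\G(u-v)^2
\]
on $V:=H^1(\G)\times H^1(\R^2)$, the elements of $H^1(\G)$ being continuous at the vertices. The form is closed, by the trace inequality in each cell. A subscript $A$ on $\cE$ or $\|\cdot\|$ restricts the integrals to $A$. Constants $c,C$ never depend on $\G$. In Sections \ref{s2}--\ref{s4} they may depend on $D$, unless otherwise stated.

\begin{proposition}\label{cauchy}
For every $w_0\in L^2(X)$ with $0\le w_0\le1$, system \eqref{P2} has a unique weak solution, and $0\le w\le1$. Weak sub- and supersolutions which are initially ordered remain ordered. For $t\ge1$, solutions satisfy a H\"older estimate in $(t,x)$ which is independent of $\G$ and $w_0$.
\end{proposition}

\begin{proof}
Extend $f$ by zero. Then \eqref{P2} is a Lipschitz perturbation of the gradient flow of $\cE/2$, so it has a unique solution in $C([0,\infty);L^2)\cap L^2_{loc}([0,\infty);V)$, with $w_t\in L^2_{loc}((0,\infty);L^2)$. Since $\cE(z,z_+)\ge0$, testing the inequality for a difference $z$ with $z_+$ gives the comparison principle and the bounds on $w$.

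The function $v$ solves the heat equation with a source which is a bounded function plus a bounded density on $\G$. It is H\"older continuous by Duhamel's formula. Near a vertex, the mean of the branches of $u$ extends evenly, and their differences extend oddly, to solutions of the one-dimensional heat equation with bounded source. Interior estimates then give the result for $u$.
\end{proof}

We will need some lower bounds. Let $H_t(x,y)$ be the heat kernel of $d\Delta-\nu\delta_{\rm grid}$, where $\delta_{\rm grid}$ is the length measure on the complete grid. It is a product of two kernels of a one-dimensional periodic Schr\"odinger operator. Hence it is continuous, positive and invariant under integer translations, and it depends neither on $\G$ nor on $D$. Let $P_t(x,y)$ be the heat kernel of $D\p_{ss}$ on $\G$. Dropping nonnegative terms in Duhamel's formula, we get
\begin{align}
v(t+t',x)&\ge\int_{\R^2}H_{t'}(x,y)v(t,y)\,dy+\nu\int_0^{t'}\!\!\int_\G H_{t'-\tau}(x,y)u(t+\tau,y)\,dy\,d\tau,\label{lowv}\\
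u(t+t',x)&\ge\mu\int_0^{t'}e^{-\mu(t'-\tau)}\int_\G P_{t'-\tau}(x,y)v(t+\tau,y)\,dy\,d\tau.\label{lowu}
\end{align}
Comparison on the roads adjacent to the vertex nearest to $x$, with zero data at their far ends, also gives
\begin{equation}\label{lowu2}
u(t+1,x)\ge c\min\{v(\tau,y):\ t\le\tau\le t+1,\ |y-x|\le2\}.
\end{equation}
In particular, nontrivial solutions are positive for $t>0$. Let $w^y$ be the solution with initial datum $(0,\frac12\mathbf 1_{Q_y})$. Iterating \eqref{lowv} over time steps of length between $1$ and $2$, and then using \eqref{lowu2}, we find for every $\rho>0$ a constant $C$ such that
\begin{equation}\label{explow}
w^0(t,x)\ge e^{-Ct}\qquad\text{for }t\ge2,\ |x|\le\rho t.
\end{equation}

All our upper bounds come from the following lemma.

\begin{lemma}\label{weight}
Let $\phi=(\phi_\G,\phi_F)$ be a continuous pair with bounded derivatives and with $\phi_\G-\phi_F$ bounded on $\G$. Let $\La>0$. Assume that every nonnegative $w=(u,v)\in V$ satisfies
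\begin{multline}\label{A}
\beta D\int_\G(\p_s\phi_\G)^2u^2+d\int_{\R^2}|\nabla\phi_F|^2v^2+2\nu\int_\G\big(\cosh(\phi_\G-\phi_F)-1\big)uv\\
\le\cE(w)+\La\|w\|^2-r\int_{\R^2}v^2\ =\ \beta D\int_\G u_s^2+\cN^\La_{\R^2}(w).
\end{multline}
Then solutions with compactly supported data satisfy $\|e^\phi w(t)\|\le e^{\La t}\|e^\phi w_0\|$.
\end{lemma}

\begin{proof}
Truncating $\phi$ does not increase the left-hand side of \eqref{A}, so we may assume that $\phi$ is bounded. A direct computation shows that $\cE(e^\phi w)-\cE(w,e^{2\phi}w)$ is the left-hand side of \eqref{A} evaluated at $e^\phi w$. Testing \eqref{P2} with $e^{2\phi}w$ and using $f(v)\le rv$, we obtain $\frac12\frac{d}{dt}\|e^\phi w\|^2\le\La\|e^\phi w\|^2$.
\end{proof}

Finally, let $w$ be positive and continuous, let $\ell:=\log w$, and let $G\in V$ be bounded with compact support. Expanding the form gives the Picone identity
\begin{equation}\label{log}
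\begin{split}
-\cE(w,G^2/w)={}&\beta D\int_\G\big(G^2\ell_s^2-2GG_s\ell_s\big)+d\int_{\R^2}\big(G^2|\nabla\ell|^2-2G\nabla G\cdot\nabla\ell\big)\\
&+\nu\int_\G\Big(G_F^2\frac uv+G_\G^2\frac vu-G_F^2-G_\G^2\Big).
\end{split}
\end{equation}
The three integrands are bounded below by $-G_s^2$, $-|\nabla G|^2$ and $-(G_\G-G_F)^2$ respectively. In particular $\cE(w,G^2/w)\le\cE(G)$.

\section{Liouville-type result and uniform invasion}\label{s3}

\begin{proposition}\label{liou}
For any network, the only stationary solution of \eqref{P2} with $0\le w\le1$ and $v\not\equiv0$ is $w\equiv1$.
\end{proposition}

\begin{proof}
Let $\zeta_n$ equal $1$ in $\B_n$, $\log(n^2/|x|)/\log n$ in $\B_{n^2}\setminus\B_n$, and $0$ elsewhere. Testing the equation with $\zeta_n^2/(w+\e)$ and applying \eqref{log} to $w+\e$, we get
\[
\int_{\R^2}\zeta_n^2\,\frac{f(v)}{v+\e}\le\cE(\zeta_n)\le\frac C{\log n}.
\]
Hence $f(v)\equiv0$. As $v$ is continuous, $v\equiv1$. The first equation of \eqref{P2} then gives $u\equiv1$.
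\end{proof}

\begin{proposition}\label{inv}
For all $\delta\in(0,1)$ and $\rho>0$ there is $T$, independent of $\G$, with the following property. Suppose that a component of a solution $w$ is at least $\delta$ at a point $(t_0,x_0)$ with $t_0\ge1$, or that $v(t_0)\ge\delta$ on the cell containing $x_0$ for some $t_0\ge0$. Then $w(t)\ge1-\delta$ in $\B_\rho(x_0)$ for all $t\ge t_0+T$.
\end{proposition}

\begin{proof}
We may assume that $x_0\in Q_0$. Let $S_n:=(-n-\frac12,n+\frac12)^2$. For a standard cutoff $\zeta$ in $S_n$ we have $\cE(\zeta)\le C$ and $\int\zeta^2\ge cn^2$. We can thus fix $n$ so that, for every $\G$, the form $\cE(w)-r\int v^2$ has a negative first Dirichlet eigenvalue in $S_n$. Let $\varphi\ge0$ be a corresponding eigenfunction, extended by zero. It is bounded, $\varphi_F\not\equiv0$, and $\e\varphi$ is a stationary subsolution for small $\e$.

There are only finitely many configurations in $S_n$. By the H\"older estimate, \eqref{lowv} and \eqref{lowu2}, we can therefore choose such an $\e>0$, independent of $\G$, with $w(t_0+3)\ge\e\varphi$.

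For $k\ge n$, let $w_k$ solve \eqref{P2} in $S_k$, with zero boundary values and initial datum $\e\varphi$. It is nondecreasing in $t$ and $k$, and $w(t_0+3+t)\ge w_k(t)$. As $t,k\to\infty$, it converges locally uniformly to a stationary solution, which is $1$ by Proposition \ref{liou}. So, for each $\G$, there are $k$ and $T'$ such that $w_k(t)\ge1-\delta$ in $\B_{\rho+1}$ for $t\ge T'$. The same $k$ and $T'$ work for all networks which agree with $\G$ in $S_k$. The set of networks is compact in the product topology, so $T'$ can be chosen uniformly.
\end{proof}

\section{Asymptotic shape and speed of spreading}\label{s4}

\subsection{Existence of the shape}

\begin{proof}[Proof of Theorem \ref{Th1}]
For $x,y\in\Z^2$, let
\[
\tau(x,y):=\inf\{t\ge0:\ v^x(t')\ge\tfrac12\text{ on }Q_y\text{ for all }t'\ge t\}.
\]
The comparison principle gives $\tau(x,z)\le\tau(x,y)+\tau(y,z)$. Together with Proposition \ref{inv}, this yields $\tau(x,y)\le C(1+|x-y|)$.

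By Kingman's theorem, $\bar\tau(y):=\lim_n\tau(0,ny)/n$ exists almost surely for $y\in\Z^2$. By the previous bounds, the limit is invariant under all translations of $\G$, so it is deterministic. They also show that $\bar\tau$ extends to a convex, positively homogeneous function on $\R^2$, and that almost surely
\begin{equation}\label{tau}
\tau(0,y)=\bar\tau(y)+o(|y|)\qquad\text{as }|y|\to\infty.
\end{equation}
We define $\cW:=\{\bar\tau\le1\}$. It contains a neighborhood of $0$.

Suppose that, almost surely, Lemma \ref{weight} applies to a pair $\phi$ with $\phi_F\ge\omega-O(1)$, where $\omega$ is a deterministic, Lipschitz and positively homogeneous function. At time $\tau(0,y)+1$ we have $v^0\ge\frac12$ on $Q_y$, so $\omega(y)\le\La\tau(0,y)+O(1)$. Therefore
\begin{equation}\label{up}
\omega\le\La\,\bar\tau\quad\text{in }\R^2,\qquad\text{and in particular }\ \omega\le\La\ \text{ on }\cW.
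\end{equation}
The function $\phi=\alpha|x|$ satisfies \eqref{A} with $\La=\max\{D\alpha^2,r+d\alpha^2\}$. The choices $\alpha^2=r/d$ for $D\le2d$ and $\alpha^2=r/(D-d)$ for $D>2d$ give \eqref{cM}. In particular $\cW$ is compact.

Fix $\delta\in(0,\frac12)$. Let $x\in\R^2$, and let $Q_y$ be the cell containing it. By Proposition \ref{inv} there is $T$ such that $w^0(t,x)\ge1-\delta$ if $t\ge\tau(0,y)+T$, while $\tau(0,y)\le t+T$ if $t\ge1$ and a component of $w^0(t,x)$ is at least $\delta$. In view of \eqref{tau}, both limits of the theorem hold for $w^0$. For an admissible datum, Proposition \ref{inv} gives $T$ such that $w(T)\ge w^0(0)$ and $w^0(T)\ge w(0)$. The conclusion follows by comparison.
\end{proof}

\subsection{Lower bounds for the speed}

The infimum in \eqref{Sigma} is a squared distance in a Hilbert space. Orthogonal projection therefore provides, as usual \cite{JKO}, two stationary square integrable \emph{currents} $j^1,j^2$ on the edges. They are divergence free, they vanish where $b=0$, and
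\begin{equation}\label{cur}
\E\,j^k_{[0,e_i]}=(\Si_b)_{ik},\qquad \E\sum_{i=1}^2\Big(\frac{j^kj^l}{b}\Big)_{[0,e_i]}=(\Si_b)_{kl}.
\end{equation}
We denote by $b^D$ the conductance equal to $D$ on the roads and to $1$ on the closed edges.

For $g\in\cG$ we write $\E\,\cN^\La_{Q_0}(g)=A(g)+\La M(g)$, where $M(g):=\E\|g\|_{Q_0}^2$. The choice $g\equiv1$ gives
\begin{equation}\label{mup}
m(\La)\le\La M(1)-r,\qquad M(1)=1+\beta\,\E|\G\cap Q_0|\le1+2\beta.
\end{equation}

\begin{proposition}\label{HJ}
Let $\xi\notin\cW$ and $\delta>0$. There exist $\La\ge r/(1+2\beta)$ and $q\in\R^2$ such that
\[
\xi\cdot q\ge\La-\delta,\qquad \beta D\,q\cdot\Si q\le m(\La).
\]
If $D\ge1$, we can also require that $c_0\,q\cdot\Si_{b^D}q\le(1+2\beta)\La-r$, where $c_0=c_0(d,\mu,\nu)>0$.
\end{proposition}

\begin{proof}
Choose a countable set $\cG_0\subset\cG$, containing $1$, which gives the same infimum in \eqref{m} for every $\La$. This is possible because only the point $(A(g),M(g))\in\R^2$ matters. Fix a network for which Theorem \ref{Th1} holds, as well as the ergodic theorem for the countably many stationary quantities used below.

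Let $w=w^0$, $\ell=\log w$ and $z^\e(t,x):=-\e\log v(t/\e,x/\e)$. Let $\cO=\{|x-t\xi|<\rho t\}$, with $\rho$ so small that $\B_\rho(\xi)\cap\cW=\emptyset$. On compact subsets of $\cO$ we have $w(t/\e,x/\e)\to0$ uniformly. By \eqref{explow}, we also have $0\le-\e\ell(t/\e,x/\e)\le Ct$ there, for small $\e$.

We write $\langle Z\rangle:=\e^3\int Z(t)\,dt$ and $\psi_\e(t,x):=\psi(\e t,\e x)$. For $\zeta\in C_c^\infty(\cO)$ and $g\in\cG_0$, we test \eqref{P2} with $G^2/w$, where $G=\zeta_\e g$. This gives
\begin{equation}\label{id}
-\e\Big\langle\int_X(\p_t\zeta^2)_\e\,g^2\ell\Big\rangle=\Big\langle-\cE(w,G^2/w)+\int_{\R^2}G^2\frac{f(v)}v\Big\rangle.
\end{equation}

\emph{Step 1. Compactness.}
Take $g=1$. The left-hand side of \eqref{id} is bounded. We use \eqref{log}, Young's inequality, and $u/v+v/u-2\ge(\log u-\log v)^2$. It follows that
\begin{equation}\label{en}
\Big\langle\sum_{x\in\Z^2:\ (\e t,\e x)\in\mathcal K}\cE_{Q_x}(\ell)\Big\rangle\le C_{\mathcal K}\qquad\text{for every compact }\mathcal K\subset\cO.
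\end{equation}
Along a subsequence, $z^\e$ and $\nabla z^\e$ then converge weakly in $L^2_{loc}(\cO)$ to $z$ and $\nabla z$, with $0\le z\le Ct$.

Let $\bar\ell_x$ be the mean of $\log v$ on $Q_x$. Let $\hat\ell_x:=\log u(x)$ if $x\in\G$, and $\hat\ell_x:=\bar\ell_x$ otherwise. The set $\G\cap Q_x$ is connected or empty. So the Poincar\'e and trace inequalities give
\begin{equation}\label{poi}
\sup_{\G\cap Q_x}|\log u-\bar\ell_x|^2+\int_{Q_x}|\log v-\bar\ell_x|^2\le C\,\cE_{Q_x}(\ell),
\end{equation}
with $C$ independent of $D\ge1$.

Let $(Y_x)_{x\in\Z^2}$ be stationary and square integrable, and let $\psi\in C_c^\infty(\cO)$. The functions $x\mapsto\int\psi z^\e\,dt$ are bounded in $H^1(\R^2)$ and have a common compact support, so they converge strongly in $L^2$. The function equal to $Y_x$ on $\e Q_x$ converges weakly to $\E Y_0$, by the ergodic theorem. Hence
\begin{equation}\label{two}
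-\e\Big\langle\sum_x\psi_\e(t,x)\,Y_x\,\bar\ell_x\Big\rangle\longrightarrow\E Y_0\int_\cO\psi z.
\end{equation}
By \eqref{en} and \eqref{poi}, the same holds with $\hat\ell$ in place of $\bar\ell$. For the same reason, the left-hand side of \eqref{id} tends to $M(g)\int z\,\p_t\zeta^2$.

\emph{Step 2. Lower semicontinuity.}
Let $b$ be $\mathbf 1_\cC$ or $b^D$. For an edge $E=[x,x+e_i]$, set $\nabla_E\hat\ell=\hat\ell_{x+e_i}-\hat\ell_x$, and evaluate smooth functions at the midpoint of $E$. We claim that
\begin{equation}\label{lsc}
\liminf_{\e\to0}\Big\langle\sum_E\zeta_\e^2\,b_E(\nabla_E\hat\ell)^2\Big\rangle\ge\int_\cO\zeta^2\,\nabla z\cdot\Si_b\nabla z.
\end{equation}
Let $j$ be one of the two currents, and let $\psi\in C_c^\infty(\cO)$. Since $j$ is divergence free, the discrete divergence of $\psi_\e j$ at $x$ is
\[
\frac\e2\sum_i(\p_i\psi)_\e\big(j_{[x,x+e_i]}+j_{[x-e_i,x]}\big)+O(\e^2)\sum_{E\ni x}|j_E|.
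\]
Summing by parts and using \eqref{two} and \eqref{cur}, we find
\[
\Big\langle\sum_E\psi_\e\,j^k_E\,\nabla_E\hat\ell\Big\rangle\longrightarrow-\int_\cO\psi\,(\Si_b\nabla z)_k.
\]
Now let $F$ be a smooth vector field on $\cO$, and let $J=(F_1)_\e j^1+(F_2)_\e j^2$. We have $b(\nabla\hat\ell)^2\ge-2J\nabla\hat\ell-J^2/b$. By the last limit and the ergodic theorem, the left-hand side of \eqref{lsc} is at least $\int\zeta^2(2F\cdot\Si_b\nabla z-F\cdot\Si_bF)$. Letting $F\to\nabla z$ in $L^2_{loc}$ proves the claim.

\emph{Step 3. The limiting inequalities.}
We insert \eqref{log} in \eqref{id}. Since $g_\G$ is constant on clusters, $G_s=O(\e)$ on $\G$. So the term $GG_s\ell_s$ disappears in the limit, by \eqref{en}. On $\cC$ we have $G=\zeta_\e$, and $\int_E\ell_s^2\ge(\nabla_E\hat\ell)^2$ for every road $E$. We bound the other two integrands in \eqref{log} below by $-|\nabla G|^2$ and $-(G_\G-G_F)^2$. Finally, $f(v)/v\to r$ uniformly on the support of $\zeta_\e$. The ergodic theorem and \eqref{lsc} give
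\[
M(g)\int z\,\p_t\zeta^2\ge\beta D\int\zeta^2\,\nabla z\cdot\Si\nabla z-A(g)\int\zeta^2.
\]
In other words, in the sense of distributions in $\cO$,
\begin{equation}\label{HJ1}
M(g)\,z_t+\beta D\,\nabla z\cdot\Si\nabla z\le A(g)\qquad\text{for all }g\in\cG_0.
\end{equation}
For $g=1$ we can keep all three terms of \eqref{log}. If $D\ge1$, then \eqref{poi} and the Poincar\'e inequality on two adjacent cells give $b^D_{[x,y]}(\hat\ell_y-\hat\ell_x)^2\le C\,\cE_{Q_x\cup Q_y}(\ell)$, with $C$ independent of $D$. Using \eqref{lsc} with $b=b^D$, we obtain
\begin{equation}\label{HJ2}
M(1)\,z_t+c_0\,\nabla z\cdot\Si_{b^D}\nabla z\le-r.
\end{equation}

\emph{Step 4. Conclusion.}
Fix a small $t_1>0$. Mollify $z$ at a scale so small that the resulting function $\tilde z$ is defined near the segment $\{(t,t\xi):t_1\le t\le1\}$ and satisfies $0\le\tilde z\le2Ct$ on it. By convexity, $\tilde z$ satisfies \eqref{HJ1} and \eqref{HJ2} pointwise. By the mean value theorem, at some point of the segment,
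\[
\tilde z_t+\xi\cdot\nabla\tilde z\ge-\frac{2Ct_1}{1-t_1}\ge-\delta.
\]
We take $\La=-\tilde z_t$ and $q=\nabla\tilde z$ at this point. Then $m(\La)\ge\beta D\,q\cdot\Si q\ge0$, and \eqref{mup} gives the lower bound on $\La$.
\end{proof}

\begin{proof}[Proof of \eqref{incl}]
For $\La\ge r$ we have $m(\La)\ge\beta\La\,\E|\cC\cap Q_0|>0$, so $\gamma<\infty$. By \eqref{mup}, $\gamma^2\ge4\beta r/(1+2\beta)^2>0$. Suppose that $\xi\in\lambda\sqrt D\,\cW_\infty$ with $\lambda<1$, and that $\xi\notin\cW$. With $\La$ and $q$ as in Proposition \ref{HJ},
\[
\La-\delta\le\xi\cdot q\le\lambda\gamma\sqrt{D\,q\cdot\Si q}\le\lambda\gamma\sqrt{m(\La)/\beta}\le\lambda\La.
\]
This is impossible for small $\delta$, since $\La\ge r/(1+2\beta)$.
\end{proof}

\section{Limits for large diffusion on the roads}\label{s5}

In this section, constants do not depend on $D$.

\subsection{Periodic networks}

\begin{proof}[Proof of Theorem \ref{Th2} for periodic connected networks]
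Let $n$ be a period in both directions, and let $\mathbb T=\R^2/n\Z^2$. In \eqref{Sigma} and \eqref{m}, stationary functions are now periodic functions, and expectations are averages over $\mathbb T$. Take $\La'>\La$ and $q\in\R^2$ with $m(\La)>0$ and $\beta\,q\cdot\Si q\le m(\La)$. Let $\chi$ be a minimizer in \eqref{Sigma}, extended linearly on the edges. We set
\[
\phi_F=\frac{q\cdot x}{\sqrt D},\qquad\phi_\G=\frac{q\cdot x+\chi}{\sqrt D},
\]
and we claim that \eqref{A} holds for large $D$, with $\La'$ in place of $\La$.

It is enough to prove this on $\mathbb T$. Indeed, if $w\ge0$ has compact support, consider the periodic pair $(\sum_{y\in n\Z^2}w(\cdot+y)^2)^{1/2}$. By the Cauchy-Schwarz inequality, its gradient terms on $\mathbb T$ are no larger than those of $w$ on the plane, and its terms in $uv$ are no smaller. Its terms in $u^2$ and $v^2$ are the same.

Suppose that the inequality on $\mathbb T$ fails for some $w_D$ with $\|w_D\|_{\mathbb T}=1$, along a sequence $D\to\infty$. Then $v_D$ is bounded in $H^1$ and $\p_su_D\to0$ in $L^2$. Up to a subsequence, $w_D$ converges to a pair $w=(\bar u,v)$ with $\|w\|_{\mathbb T}=1$, where $\bar u$ is a constant because $\G$ is connected. Passing to the limit, we get
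\[
\cN^{\La'}_{\mathbb T}(w)\le n^2\beta\,(q\cdot\Si q)\,\bar u^2\le n^2m(\La)\,\bar u^2\le\cN^\La_{\mathbb T}(w).
\]
The last inequality holds by homogeneity if $\bar u\ne0$, and by continuity if $\bar u=0$. This contradicts $\La'>\La$.

By \eqref{up}, $\max_{\xi\in\cW}q\cdot\xi\le\La'\sqrt D$ for large $D$. Rescaling $q$ and optimizing in $\La$ and $\La'$, we obtain
\[
\limsup_{D\to\infty}\ D^{-1/2}\max_{\xi\in\cW}q\cdot\xi\le\gamma\sqrt{q\cdot\Si q}\qquad\text{for all }q\in\R^2.
\]
The right-hand side is the support function of $\cW_\infty$, and \eqref{incl} gives the opposite inequality.
\end{proof}

\subsection{Supercritical networks}

Let $\G$ be the Bernoulli network with $1/2<p<1$. We first observe that
\begin{equation}\label{minf}
m(\La)=-\infty\qquad\text{for }\La<r.
\end{equation}
Indeed, let $\varphi$ be the first Dirichlet eigenfunction of $-d\Delta$ in a disk $\B_\rho$ so large that the eigenvalue is less than $r-\La$. Let $g_1^2$ be the sum of $\varphi(\cdot-y)^2$ over all $y\in\Z^2$ such that $\B_\rho(y)\cap\G=\emptyset$. These points have positive density, and $|\nabla g_1|^2$ is at most the corresponding sum of $|\nabla\varphi|^2$. Taking $g=(1,\lambda g_1)$ with $\lambda\to\infty$ proves \eqref{minf}.

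Consequently $\cW_\infty=\B_K$, with $K$ as in \eqref{K}. The function $m$ is nondecreasing and upper semicontinuous, hence right continuous, so the infimum in \eqref{K} can be taken over $\La>r$. In view of \eqref{incl}, Theorems \ref{Th2} and \ref{Th3}(iii) will follow from the next result.

\begin{proposition}\label{sup}
Let $\La>r$ and $a>0$ satisfy $\beta\sigma a^2<m(\La)$. For every sufficiently small $\eta>0$, if $D$ is large, then $\cW$ is contained in the disk of radius $\La\sqrt D/((1-\eta)a)$ centered at $0$.
\end{proposition}

We fix $\La$ and $a$, and write $\cN=\cN^\La$ and $m=m(\La)$. As $\La>r$, all the terms of $\cN$ are nonnegative. We assume that $\eta$ is so small that
\begin{equation}\label{eta}
\beta a^2(\sigma+3\eta)(1+\eta)^2\le(1-\eta)(m-\eta).
\end{equation}
For odd $n$, the \emph{boxes of side $n$} are the translates of $[-n/2,n/2)^2$ by $n\Z^2$. If $B$ is a box, $\lambda B$ is the concentric square with side $\lambda n$. Let $\cL\supset\cC$ be the union of the clusters whose diameter in the sup norm exceeds $3n$. The probability that a given edge lies in $\cL\setminus\cC$ tends to $0$ as $n\to\infty$. We define
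\[
m_B:=\min\{\cN_B(u,v):\ u=1\text{ on }\cL\cap B,\ \ u\text{ is constant on each component of }\G\cap B\}.
\]
This number depends only on the edges which meet $9B$.

\begin{lemma}\label{mB}
As $n\to\infty$, $m_B/n^2\to m$ in probability.
\end{lemma}

\begin{proof}
Truncation between $0$ and $1$ does not increase $\cN$. Take an almost optimal $g$ in \eqref{m}, with values in $[0,1]$, and change it to $1$ on $\cL\setminus\cC$. By the ergodic theorem, $(m_B/n^2-m)_+\to0$ in probability. Since $0\le m_B\le Cn^2$, it remains to show that $\liminf\E m_B/n^2\ge m$.

Let $(u_B,v_B)$ be the minimizer in $B$; its values lie in $[0,1]$. Define $v=\zeta_Bv_B$ in each box, where $\zeta_B$ is a cutoff which vanishes on $\p B$ and equals $1$ at distance greater than $1$ from $\p B$. Define $u=u_B$ on the clusters contained in a box $B$, and $u=1$ on all other clusters. In $B$, the function $u$ differs from $u_B$ only on finite clusters which meet $\p B$. Their total length in $B$ has mean $o(n^2)$. Hence, for every $\delta>0$,
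\[
\E\,\cN_B(u,v)\le(1+\delta)\,\E m_B+C_\delta n+o(n^2).
\]
The pair $w=(u,v)$ is stationary with respect to $n\Z^2$. Thus $g(\G,x):=n^{-2}\sum_{y\in\{1,\dots,n\}^2}w(\G+y,x+y)$ belongs to $\cG$. By convexity, $m\le\E\,\cN_{Q_0}(g)\le n^{-2}\E\,\cN_B(w)$.
\end{proof}

Functions of finitely many edges are dense in $L^2$. We can therefore choose a bounded stationary $\chi=(\chi_1,\chi_2)$, with $\chi(0)$ depending on finitely many edges, such that for all $q$ the function $q\cdot\chi$ gives a value at most $(\sigma+\eta)|q|^2$ in \eqref{Sigma}. We extend $\chi$ linearly on the edges. A box $B$ of side $n$ is called \emph{good} if:
\begin{enumerate}[(a)]
\item there is an open circuit in $3B\setminus B$ which surrounds $B$;
\item $m_B\ge(m-\eta)n^2$;
\item $\int_{\cL\cap B}\big(\p_s[q\cdot(x+\chi)]\big)^2\le(\sigma+2\eta)\,n^2|q|^2$ for all $q\in\R^2$.
\end{enumerate}
Otherwise it is \emph{bad}. For large $n$, this depends only on the edges which meet $9B$. By fact (F1) of the Appendix, Lemma \ref{mB} and the ergodic theorem, the probability that $B$ is good tends to $1$.

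The weight in Lemma \ref{weight} has to be admissible everywhere, including in the bad boxes. We achieve this by making it flat there.

\begin{lemma}\label{Psi}
Let $\kappa\ge5$ be an odd integer. If $n$ is large enough, then almost surely there is $\Psi\in C^2(\R^2)$ such that
\[
|\nabla\Psi|\le1,\quad|\nabla^2\Psi|\le\frac C{\kappa n},\quad\nabla\Psi=0\text{ in every bad box},\quad\Psi(x)\ge(1-\eta)|x|-O(1),
\]
where $C$ is an absolute constant.
\end{lemma}

\begin{proof}
Let $N=\kappa n$. Let $\varrho=0$ at distance less than $2N$ from the bad boxes, and $\varrho=1$ elsewhere. Let $\Psi_0(x)$ be the infimum of $\int\varrho\,ds$ over the paths from $0$ to $x$. It is $1$-Lipschitz, and it is locally constant where $\varrho=0$. Its mollification $\Psi$ at scale $N$ has the first three properties.

Call a box $B'$ of side $N$ \emph{clean} if every box of side $n$ which meets $11B'$ is good. In this case $\varrho=1$ on $3B'$. For large $n$, Lemma \ref{peierls} applies with $\eta':=\eta/36$. So, almost surely, if $|x|$ is large and a path from $0$ to $x$ meets $k$ boxes of side $N$, at most $\eta'k$ of them are not clean.

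Let $I$ be the integral of $\varrho$ on such a path. For each clean box $B'$ that it meets, the path has length at least $N$ in $3B'$. Hence $I\ge Nk/18$. Projecting the path on the direction of $x$, we also get $I\ge|x|-2N\eta'k$. Therefore $(1+36\eta')I\ge|x|$, which gives the last property.
\end{proof}

\begin{proof}[Proof of Proposition \ref{sup}]
We choose $\kappa$ first, then $n$, then $D$. Let $\psi:=\Psi+\chi\cdot\nabla\Psi$ on $\cL$. On each of the other clusters, let $\psi$ be a constant, equal to the value of $\Psi$ at one of its points. We set
\[
\phi_\G:=\frac{a\psi}{\sqrt D},\qquad\phi_F:=\frac{a\Psi}{\sqrt D}.
\]
Then $|\psi-\Psi|\le Cn$ on $\G$, and $\psi_s=0$ outside $\cL$ and in the bad boxes. In a good box $B$, let $q$ be the value of $\nabla\Psi$ at the center. On $\cL\cap B$ we have $|\psi_s-\p_s[q\cdot(x+\chi)]|\le C_\chi/\kappa$. By (c), we can fix $\kappa$, independently of $n$, so that
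\begin{equation}\label{psien}
\int_{\G\cap B}\psi_s^2\le(\sigma+3\eta)n^2.
\end{equation}
We then fix $n$ as in Lemma \ref{Psi}. In the rest of the proof, $C$ may depend on all these choices.

Let $w=(u,v)\in V$ be nonnegative. Let $B$ be a good box which meets $\cL$, and set $I_B:=\int_{\G\cap3B}u_s^2$. Each point of $\cL\cap B$ is connected to $\p(3B)$, hence to the circuit in (a). So any two such points are joined by a path in $\G\cap3B$.

Define $\tilde u$ on $\G\cap B$ as follows. On $\cL\cap B$ it equals the value $\bar u$ of $u$ at one point of this set. On each remaining component of $\G\cap B$ it equals the value of $u$ at one point of that component. Then $|u-\tilde u|^2\le CI_B$. By \eqref{psien} and (b),
\begin{gather*}
\int_{\G\cap B}\psi_s^2u^2\le(1+\eta)(\sigma+3\eta)\,n^2\bar u^2+CI_B,\\
(m-\eta)\,n^2\bar u^2\le\cN_B(\tilde u,v)\le(1+\eta)\,\cN_B(w)+CI_B.
\end{gather*}
Summing over these boxes and using \eqref{eta}, we bound the first term of \eqref{A}:
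\[
\beta D\int_\G(\p_s\phi_\G)^2u^2=\beta a^2\int_\G\psi_s^2u^2\le(1-\eta)\,\cN_{\R^2}(w)+C\int_\G u_s^2.
\]
For $D\ge1$, the other two terms on the left of \eqref{A} are at most
\[
\frac CD\Big(\int_{\R^2}v^2+\int_\G(u^2+v^2)\Big)\le\frac CD\,\cN_{\R^2}(w).
\]
Thus \eqref{A} holds when $D$ exceeds a deterministic constant. We conclude by \eqref{up}, with $\omega(x)=(1-\eta)a|x|/\sqrt D$.
\end{proof}

\subsection{Critical and subcritical networks}

We now prove parts (i) and (ii) of Theorem \ref{Th3}. Constants do not depend on $p\le1/2$.

\begin{proof}[Proof of the upper bounds]
For $D$ in a bounded interval they follow from \eqref{cM}, so let $D\ge1$. Give the passage time $D^{-1/2}$ to each road and $1$ to each closed edge. For $x\in\Z^2$, let $\phi(x)$ be the least passage time of a lattice path from $0$ to $x$, and extend $\phi$ bilinearly to the squares of the grid. Then $D\phi_s^2\le1$ on $\G$ and $|\nabla\phi|^2\le2$. So \eqref{A} holds with $\La=\max\{1,r+2d\}$.

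Call a box $B$ of side $N$ clean if every lattice path from $B$ to the complement of $3B$ has passage time at least $1$ up to its first exit from $3B$. Suppose that this fails with probability at most $\delta_0$, the constant fixed in the Appendix. A path from $0$ to $x$ meets at least $|x|/(2N)$ boxes. By Lemma \ref{peierls}, almost surely at least half of them are clean when $|x|$ is large. Each edge meets at most $16$ of the squares $3B$, so $\phi(x)\ge|x|/(64N)$ for large $x\in\Z^2$. By \eqref{up}, $c^*(e)\le CN$.

If $B$ is not clean, then it is joined to the complement of $3B$ by an open path with fewer than $\sqrt D$ edges. For $p<1/2$ we can therefore take $N=L(p)$, by the definition of $L(p)$. For $p=1/2$ and large $D$, fact (F4) allows us to take the least odd $N$ with $N^{1+\vartheta_0}\ge\sqrt D$. This gives the result, with $\vartheta=\vartheta_0/(2+2\vartheta_0)$.
\end{proof}

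\begin{proof}[Proof of the lower bound for $p=1/2$]
By symmetry, $\Si_{b^D}=\bar\sigma I$ for some $\bar\sigma$. We recall Dykhne's argument, which shows that $\bar\sigma\ge\sqrt D$. Give each dual edge the inverse of the conductance of the edge that it crosses. Since $p=1/2$, these conductances have the law of $b^D/D$, so their effective conductivity is $\bar\sigma/D$. Rotate by a right angle their optimal potential field with unit mean. This gives a stationary divergence free current $j$ on the original grid, with mean $e_1$ and $\E\sum_i(j^2/b^D)_{[0,e_i]}=\bar\sigma/D$. For every bounded stationary $\chi$,
\[
1=\E\sum_ij_{[0,e_i]}\big((e_1)_i+\chi(e_i)-\chi(0)\big).
\]
The Cauchy-Schwarz inequality and \eqref{Sigma} yield $1\le\bar\sigma^2/D$.

Now let $\xi\notin\cW$. Proposition \ref{HJ} with $\delta=r/(2+4\beta)$ gives $q$ such that
\[
(1+2\beta)\,\xi\cdot q\ge\frac r2+c_0\sqrt D\,|q|^2.
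\]
Hence $q\ne0$ and $(1+2\beta)|\xi|\ge\sqrt{2rc_0}\,D^{1/4}$.
\end{proof}

For $p<1/2$, we let a small amount of population jump from cluster to cluster, and then grow back in a clearing. We say that a solution \emph{has level $A\ge0$ at $(t,x)$}, where $x\in\Z^2$, if $v(t)\ge e^{-A}$ on $Q_x$. Fix $\rho_0\ge2$ such that the first Dirichlet eigenvalue of $-d\Delta$ in $\B_{\rho_0}$ is at most $r/4$. A point $x\in\Z^2$ is a \emph{clearing} if $\B_{\rho_0}(x)\cap\G=\emptyset$.

\begin{lemma}\label{jump}
There is $C$, independent of $D$ and $\G$, such that if a solution has level $A$ at $(t,x)$, then:
\begin{enumerate}[(a)]
\item it has level $A+C$ at $(t+1,y)$ for every neighbor $y$ of $x$;
\item it has level $A+C+\log l$ at $(t+5,y)$, if $x$ and $y$ belong to the same cluster and this cluster has length $l\le\sqrt D/2$;
\item if $x$ is a clearing, it has level $C$ at $(t',x)$ for some $t'\le t+C(1+A)$.
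\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{lowv}, $v\ge ce^{-A}$ on $[t+1,t+2]\times\B_{\rho_0}(x)$. This gives (a). Let $\varphi$ be the first Dirichlet eigenfunction in $\B_{\rho_0}(x)$, with maximum $1$. In a clearing, $ce^{-A}e^{r\tau/4}\varphi$ is a subsolution as long as it stays in the range where $f(v)\ge rv/2$. This gives (c).

For (b), we use the eigenfunction expansion of the kernel $P_\tau$ on the cluster. For any point $y$ of the cluster, it gives
\[
P_\tau(y,y)\ge\frac1l,\qquad\int\big(\p_sP_\tau(y,\cdot)\big)^2\le\frac{P_\tau(y,y)}{D\tau}.
\]
Therefore, for $\tau\ge1$ and any other point $y'$ of the cluster,
\[
P_\tau(y,y')\ge P_\tau(y,y)-\sqrt{\frac{l\,P_\tau(y,y)}{D\tau}}\ge P_\tau(y,y)\Big(1-\frac l{\sqrt{D\tau}}\Big)\ge\frac1{2l}.
\]
By \eqref{lowu}, $u\ge ce^{-A}/l$ on the whole cluster during $[t+3,t+4]$. We conclude using the second term in \eqref{lowv}.
\end{proof}

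\begin{proof}[Proof of the lower bound for $p<1/2$]
Let $L=L(p)\ge3$ and $N=L-1$. By the minimality of $L$, a rectangle with sides $N$ and $3N$ has an open crossing in the short direction with probability at least $\delta_0/4$. By (F3), it has one in the long direction with probability at least $c$.

Consider the least number of closed edges on a lattice path which crosses a given rectangle. If it is at least $k$, then the level sets of this passage time provide $k$ edge-disjoint closed dual paths blocking the crossing. By the BK inequality \cite{Gr}, for the rectangles below this has probability at most $(1-c)^k$.

For $0\le i\le n-2$, let $R_i:=[iN,(i+2)N]\times[0,N]$. Choose a horizontal crossing of $R_i$ and a vertical crossing of its right half, both with as few closed edges as possible. Let $k_i$ be their total number of closed edges, so that $\E k_i^2\le C$. Let $l_i$ be the largest length of a cluster meeting $R_i$. A cluster of diameter $\lambda L$ has length at most $C(\lambda L)^2$. So \eqref{tail} gives $\E\log^2(2+l_i)\le C\log^2L$.

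Let $Y$ be the number of edges in $[0,nN]\times[0,N]$ which belong to clusters of length greater than $\sqrt D/2$. All clusters are finite, so $\E Y\le n$ for all $n$ once $D$ is large, depending on $p$.

The union of the chosen crossings contains a self-avoiding path joining the two ends of $[0,nN]\times[0,N]$. We split it into closed edges and maximal open pieces. Each open piece, except possibly the first one, starts at an endpoint of a closed edge of one of the crossings. We apply Lemma \ref{jump}(b) to the open pieces contained in clusters of length at most $\sqrt D/2$. We apply Lemma \ref{jump}(a) to all the other edges, and also to join the path to $0$ and to $nNe_1$. It follows that $w^0$ has level $CS$ at $nNe_1$ at some time $t\le CS$, where
\[
S:=N+Y+\sum_i(1+k_i)\log(2+l_i).
\]
For $n\ge N$ we have $\E S\le Cn\log L$. Hence $S\le2Cn\log L$ with probability at least $1/2$.

Fix $\rho$ such that, with probability at least $3/4$, there is a clearing within distance $\rho$ of any given vertex. Using Lemma \ref{jump}(a) and (c), and then Proposition \ref{inv} once, we find that, with probability at least $1/4$,
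\[
\tau(0,nNe_1)\le Cn\log L+C',
\]
where $C'$ may depend on $D$ but not on $n$. By \eqref{tau}, $\bar\tau(e_1)\le C(\log L)/N$. The set $\cW$ is convex and has the symmetries of the grid, so it contains the disk of radius $1/(\sqrt2\,\bar\tau(e_1))$ centered at $0$. This completes the proof of Theorem \ref{Th3}.
\end{proof}

\section{Limit for small mesh}\label{s6}

We use the change of parameters \eqref{scal} and write $\beta_h=\beta/h$. The shape for mesh $h$ is $h$ times the shape of the rescaled problem.

\begin{proof}[Proof of Theorem \ref{Th4}]
(i) On the complete grid, the Poincar\'e inequality in each cell gives an absolute constant $C_1$ such that
\[
\int_{\R^2}v^2\le C_1\Big(\int_{\R^2}|\nabla v|^2+\int_\G(u-v)^2+\int_\G u^2\Big).
\]
Take $h$ so small that $rC_1\le\min\{d/h^2,\nu/h\}$. In the rescaled problem we then have $r\int v^2\le\cE(w)+(rC_1/\beta_h)\|w\|^2$. So $\phi=\alpha h|x|$ satisfies \eqref{A} with
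\[
\La=\frac{rC_1h}\beta+\alpha^2\max\{D,d\}.
\]
By \eqref{up}, the speed in the original variables is at most $\La/\alpha$. Minimizing in $\alpha$ gives the result.

(ii) Let $K_h$ be the constant \eqref{K} of the rescaled problem. Since $h\sqrt{D/h^2}=\sqrt D$, Theorem \ref{Th3}(iii) shows that $c^*(e)\ge K_h\sqrt D$ and $c^*(e)/\sqrt D\to K_h$.

By \eqref{mup}, $m(\La)\le\La(1+2p\beta_h)-r$. If $h\le2p\beta$, then $2p\beta_h\ge1$, and the function $\La^2/(\La(1+2p\beta_h)-r)$ is nondecreasing for $\La\ge r$. Hence
\[
K_h^2\ge\beta_h\sigma\,\frac{r^2}{2p\beta_hr}=\frac{\sigma r}{2p}.
\]
On the other hand, $m(r)\ge\beta_hr\theta$ for every $h$. Taking $\La=r$ in \eqref{K} gives $K_h^2\le\sigma r/\theta$.
\end{proof}

\appendix
\section{Some facts on planar percolation}\label{app}

Here $\G$ is the Bernoulli network with mesh $1$. A family of boxes is \emph{connected} if the union of their closures is connected. The following is a standard Peierls estimate.

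\begin{lemma}\label{peierls}
For every $\eta\in(0,1)$ there is $\delta(\eta)>0$ with the following property. Let $N$ be odd. Suppose that each box $B$ of side $N$ is declared clean or not according to the edges which meet $13B$, and that it is not clean with probability at most $\delta(\eta)$. Then the probability that some connected family of $k$ boxes, containing a given box, has more than $\eta k$ boxes which are not clean is at most $2^{-k}$. In particular, almost surely this occurs for only finitely many $k$.
\end{lemma}

\begin{proof}
There are at most $C^k$ such families, with $C$ absolute, and each has $2^k$ subfamilies. A subfamily with more than $\eta k$ boxes contains at least $\eta k/15^2$ boxes whose states are independent. The probability is therefore at most $(2C)^k\delta(\eta)^{\eta k/225}$.
\end{proof}

Let $B$ be a box of side $N$, and let $\pi_p(N)$ be the probability that an open path joins $B$ to the complement of $3B$. We use the following known results.
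\begin{enumerate}[(F1)]
\item If $p>1/2$, then $\cC\ne\emptyset$ almost surely, and the probability that $3B\setminus B$ contains an open circuit surrounding $B$ tends to $1$ as $N\to\infty$ \cite[Chapter 11]{Gr}. Moreover $\sigma(p)>0$ \cite{GK,DFGW}.
\item If $p<1/2$, all clusters are finite and $\pi_p(N)\to0$ as $N\to\infty$, whereas $\inf_N\pi_{1/2}(N)>0$ \cite[Chapters 5 and 11]{Gr}.
\item (Russo-Seymour-Welsh theorem, in the form of \cite{KST}.) For every $\delta>0$ there is $c>0$ such that, for all $p$ and all even $N$, if a rectangle with sides $N$ and $3N$ has an open crossing in the short direction with probability at least $\delta$, then it has one in the long direction with probability at least $c$.
\item (Aizenman and Burchard \cite{AB}.) There is $\vartheta_0>0$ such that, for $p=1/2$, the probability that $5B$ contains an open path of diameter at least $N$ with fewer than $N^{1+\vartheta_0}$ edges tends to $0$ as $N\to\infty$.
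\end{enumerate}

We fix $\delta_0>0$ smaller than both $\delta(1/2)$ and $\inf_N\pi_{1/2}(N)$. For $p<1/2$ we define
\[
L(p):=\min\{N\text{ odd}:\ \pi_p(N)\le\delta_0\}.
\]
By (F2) and the continuity of $\pi_p(N)$ in $p$, this number is finite and tends to $\infty$ as $p\uparrow1/2$. It is one of the usual finite-size definitions of the correlation length, see \cite{CCD,Ke}.

Finally, call a box of side $L(p)$ clean if no open path joins it to the complement of the tripled box. An open path of diameter $\lambda L(p)$, with $\lambda$ large, meets at least $\lambda/2$ boxes, and none of them is clean. Lemma \ref{peierls} therefore gives absolute constants $c,C$ such that, for every box $B$ of side $L(p)$ and every $\lambda\ge1$,
\begin{equation}\label{tail}
\mathbb P\big(B\text{ meets a cluster of diameter at least }\lambda L(p)\big)\le Ce^{-c\lambda}.
\end{equation}

\end{document}
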